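# Exact high-frequency behavior of the phonon spectrum of a dimerizing lattice in one dimension.

Claude

*Autonomous unpublished manuscript*

**Abstract.** The single-particle spectrum of the classical double-well chain is analysed rigorously, at every coupling and temperature and uniformly in the chain length. The weight near a large frequency $W$ is $\exp[-\Phi(W)+O(W^{4/15})]$, where $\Phi$ is an explicit combination of $W^{4/5}$ and $W^{2/5}$. Complex-time singularities give the upper bound, and high harmonics of discrete breathers give the lower bound. It follows that the Lanczos coefficients grow in geometric mean as $n^{5/4}$, with an explicit constant, that the moments do not determine the spectrum, and that Mori's continued fraction diverges. The spectrum is also shown to have no gap.

## I. Introduction

A chain of coupled double wells is the simplest model of lattice fluctuations in a material that dimerizes. Its statics can be solved by the transfer matrix method [1,2]. Perebeinos, Allen and Napolitano [3] compared that solution with molecular dynamics and with a mean field approximation (MFA). For the single-particle spectrum they had no exact method. Their simulation showed weight outside the band to which the MFA is confined.

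Exact spectra are known for one anharmonic oscillator [4]. Its continued fraction was studied in Refs. [5,6], and we recall that growth close to $b_n^2\propto n^{5/2}$ was noticed in that setting. For chains, moment expansions [7] and projection methods [8] have been implemented numerically. Two old ideas suggest the form of the tail. Complex-time singularities control high frequencies [9], and a thermal average of an exponentially small amplitude is dominated by rare energetic motions [10]. The tail in turn governs the growth of Lanczos coefficients [11,12]. We know of no earlier proof of the tail law for this chain.

In the dimensionless units of Ref. [3], the Hamiltonian is

$$
\mathcal H=\sum_\ell\Big[\frac{v_\ell^2}{2}-\frac{x_\ell^2}{2}+\frac{x_\ell^4}{4}+\frac\xi2(x_\ell+x_{\ell+1})^2\Big]=\sum_\ell\,(e_\ell+\xi x_\ell x_{\ell+1}). \tag{1}
$$

Here $\xi>0$, $m=2\xi-1$ and $e_\ell=v_\ell^2/2+mx_\ell^2/2+x_\ell^4/4$. The atoms form a ring of even length $N\ge4$, and $|\ell|$ is the distance from atom 0. Averages are canonical, at temperature $T=1/\beta$. The spectrum is the even measure $\mu$ defined by

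$$
\chi(t)=\langle v_0(t)v_0(0)\rangle=\int e^{i\omega t}\mu(d\omega). \tag{2}
$$

The density of states of Ref. [3] is $\pi\,d\mu/d\omega$. The moments are $M_{2n}=\int\omega^{2n}d\mu=\langle|x_0^{(n+1)}|^2\rangle$. With $\hat g(\omega)=\int g(t)e^{i\omega t}dt$, stationarity gives

$$
\Big\langle\Big|\int g(t)\,x_0^{(n)}(t)\,dt\Big|^2\Big\rangle=\int\omega^{2n-2}|\hat g(\omega)|^2\mu(d\omega),\qquad n\ge1. \tag{3}
$$

Let $K=\Gamma(1/4)^2/(4\sqrt\pi)$ be the complete elliptic integral at $k^2=1/2$, and put

$$
a=(2KTW)^{1/5},\qquad \Phi(W)=\frac1T\Big[\frac54a^4+\frac{\pi(2\xi-1)}{4K^2}a^2\Big],\qquad I_W=[W-W^{1/6},\,W+W^{1/6}]. \tag{4}
$$

We prove that **for all $\xi,T>0$ there are $C$ and $W_0$, independent of $N$, such that for $W\ge W_0$**

$$
\mu([W,\infty))\le\exp[-\Phi(W)+CW^{4/15}], \tag{5}
$$

$$
\mu(I_W)\ge\exp[-\Phi(W)-CW^{4/15}]. \tag{6}
$$

The consequences, and the absence of gaps, are derived in Sec. V. Throughout, positive constants $C,c$ may change from line to line. They may depend on $\xi$ and $T$, but never on $N$. All results therefore pass to the infinite chain, by which we mean any weak limit of $\mu$ as $N\to\infty$.

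## II. Equilibrium and real-time bounds.

The estimates of this section are elementary, in the style of Refs. [13,14]. Define the amplitude $\alpha_\ell=(2v_\ell^2+x_\ell^4)^{1/4}$, so that $e_\ell=\alpha_\ell^4/4+O(\alpha_\ell^2)$.

*Large amplitudes.* Given the other atoms, atom 0 has density proportional to $\exp[-\beta e_0-\beta\xi x_0(x_1+x_{-1})]$. By evenness, the normalizing integral is smallest when $x_1+x_{-1}=0$. Young's inequality, Hölder's inequality and translation invariance then give

$$
\langle e^{\beta x_0^4/8}\rangle\le C\langle e^{C|x_1+x_{-1}|^{4/3}}\rangle\le C\langle e^{\beta(x_1^4+x_{-1}^4)/32}\rangle\le C\langle e^{\beta x_0^4/8}\rangle^{1/2}.
$$

Hence $\langle e^{\beta x_0^4/8}\rangle\le C$, and $\langle e^{\lambda|x_0|}\rangle\le Ce^{C\lambda^{4/3}}$ for $\lambda>0$.

Apply the same conditioning to two atoms $i\ne j$. Average over their neighbors with the last bound, and use Young's inequality on a possible bond $x_ix_j$. Their joint density is at most

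$$
C\exp\big(-\beta e_i+C\alpha_i^{4/3}-c\alpha_j^4\big). \tag{7}
$$

In particular ${\rm Prob}(\alpha_j>R)\le Ce^{-cR^4}$.

*Probability of a box.* Choose numbers $R_{|\ell|}$ with $\sum_{|\ell|>d}Ce^{-cR_{|\ell|}^4}\le1/2$. Let $\mathcal A$ be the event that

- for $|\ell|\le d$, both $x_\ell$ and $v_\ell$ lie within $e^{-d}$ of prescribed values;
- for $|\ell|>d$, $\alpha_\ell\le R_{|\ell|}$.

Let $\mathcal H_d$ collect the terms of (1) that involve an atom with $|\ell|\le d$. The second condition has probability at least $1/2$. When it holds, the conditional partition function of the inner atoms is at most $C^d\exp(CR_{d+1}^{4/3})$. Thus, for $d\ge1$,

$$
{\rm Prob}(\mathcal A)\ge\exp\big(-\beta\sup_{\mathcal A}\mathcal H_d-Cd^2-CR_{d+1}^{4/3}\big). \tag{8}
$$

*Growth of amplitudes.* Newton's equations give $d\alpha_\ell^4/dt=-4v_\ell[mx_\ell+\xi(x_{\ell+1}+x_{\ell-1})]$. Therefore

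$$
|d\alpha_\ell^2/dt|\le C\max_{|j-\ell|\le1}\alpha_j . \tag{9}
$$

For any $n\ge1$ put $Q_n=\max_\ell\alpha_\ell/(1+|\ell|/n)$. Then $Q_n^2$ changes at a rate of at most $CQ_n$, so

$$
Q_n(t)\le Q_n(0)+C|t|. \tag{10}
$$

*Differences of solutions.* Let $y=x-\bar x$ be the difference of two solutions, and put $q_\ell=\dot y_\ell^2+y_\ell^2+y_\ell^4/2$. The term $y_\ell^3$ of the force cancels in $\dot q_\ell$. At every site where $|\bar x_\ell|\le2$, this leaves

$$
|\dot q_\ell|\le C(q_\ell+y_{\ell+1}^2+y_{\ell-1}^2). \tag{11}
$$

## III. Complex time method.

*One atom.* Consider the Duffing equation $\ddot X=-X^3-mX$ at large energy $E=A^4/4$. Its solution is $X=\sqrt2\,k\gamma\,{\rm cn}(\gamma t,k)$, with $\gamma^4=A^4+m^2$ and $k^2=(1-m/\gamma^2)/2$. The frequency is $\Omega=\pi\gamma/[2K(k)]$, and the nearest poles lie at distance $\tau=K(k')/\gamma$ from the real axis.

Legendre's relation gives $dK/d(k^2)=\pi/(2K)$ at $k^2=1/2$. We obtain the convergent expansions

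$$
\tau(E)=\frac KA+\frac{\pi m}{4KA^3}+O(A^{-5}),\qquad \Omega(E)=\frac{\pi A}{2K}+O(A^{-1}). \tag{12}
$$

Set $s=\Omega t$, $u_\ell=x_\ell/\Omega$ and $\epsilon=\Omega^{-2}$. The equations of the chain become

$$
u_\ell''=-u_\ell^3-\epsilon m u_\ell-\epsilon\xi(u_{\ell+1}+u_{\ell-1}). \tag{13}
$$

The Fourier series of cn turns the Duffing orbit into

$$
U_\epsilon(s)=\sqrt2\sum_{j\ {\rm odd}}\frac{e^{ijs}}{\cosh jh},\qquad h=\Omega\tau=\frac{\pi K(k')}{2K(k)}. \tag{14}
$$

The relation $\epsilon m=[2K(k)/\pi]^2(1-2k^2)$ makes $h$ holomorphic in $\epsilon$ near 0, with $h(0)=\pi/2$. We may thus take $\epsilon$ small and complex. Write $\rho={\rm Re}\,h$. The nearest poles of $U_\epsilon$ are at $\pm ih+\pi\mathbb Z$, and their residues have modulus $\sqrt2$. Hence $|U_\epsilon(s)|\le\sqrt2/(\rho-|{\rm Im}\,s|)+C$ for $|{\rm Im}\,s|<\rho$.

*One energetic atom in the chain.* Consider (13) on the ring, or on a segment with the missing neighbors set to zero. For data, possibly complex, at a real time $s_0$, define

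$$
B_\theta=\max_{\ell\ne0}\theta^{|\ell|}(|u_\ell|+|u_\ell'|),\qquad f=|u_0-U_\epsilon|+|u_0'-U_\epsilon'|+|\epsilon|(B_{1/2}+|\epsilon|).
$$

We claim that there are constants $c_0,C_0$ with the following property. If $|\epsilon|,B_1\le c_0$ and $C_0f<\delta<\rho$, then the solution is holomorphic for $|s-s_0|\le\rho-\delta$, and there

$$
|u_0|\le C/D,\qquad |u_\ell|\le1\quad(\ell\ne0),\qquad\text{where }D=\rho-|s-s_0|. \tag{15}
$$

To prove this, move along a ray, with $r=|s-s_0|$ and $y=u_0-U_\epsilon$. Suppose that up to the current point $|u_\ell|\le1$ for $\ell\neq0$ and $|y|\le C_1fD^{-2}$. We will take $C_0\ge C_1$, so $|y|\le1/D$ and $|u_0|\le C/D$.

The double integral of $|u_0|$ along the ray is then bounded. For $\theta=1$ and $\theta=1/2$, Gronwall's inequality gives

$$
\theta^{|\ell|}|u_\ell|\le C(B_\theta+|\epsilon|)\qquad(\ell\neq0).
$$

The case $\theta=1$ gives $|u_\ell|\le1/2$ if $c_0$ is small. The case $\theta=1/2$ bounds the force of the neighbors on atom 0 by $Cf$. Hence

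$$
|y''|\le\Big(\frac6{D^2}+\frac{C_2}{D}+\frac{C_3f}{D^3}\Big)|y|+C_2f ,
$$

where $C_3$ depends on $C_1$ but $C_2$ does not.

The function $Y=fD^{-2}\exp[\lambda(1+r)+C_3f/D]$ obeys

$$
\frac1Y\frac{d^2Y}{dr^2}\ge\frac6{D^2}+\frac{4\lambda}{D}+\frac{4C_3f}{D^3}+\lambda^2 .
$$

For $\lambda$ large in terms of $C_2$, it also dominates the initial data and the source term. So $|y|\le Y$. If $C_0\ge C_3$, then $Y\le e^{3\lambda+1}fD^{-2}$, because $\rho<2$. Choose $C_1=2e^{3\lambda+1}$ and then $C_0=\max(C_1,C_3)$. Both assumed bounds improve by a factor of two, and so they persist. This proves (15).

Next let $\Delta$ be the difference of two solutions that obey (15). In the norm $\|\Delta\|=\max_\ell2^{-|\ell|}|\Delta_\ell|$ we have $\|\Delta''\|\le CD^{-2}\|\Delta\|$. Comparison with a negative power of $D$ gives

$$
\|\Delta(s)\|\le C\delta^{-C}\big(\|\Delta(s_0)\|+\|\Delta'(s_0)\|\big). \tag{16}
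$$

*Arbitrary data.* For each $\eta\in(0,1)$ there is an $A_\eta$ with the following property. If $A\ge A_\eta$ and all $\alpha_\ell\le A$, then the solution is holomorphic and

$$
|x_\ell(t)|\le C_\eta A\qquad\text{for }|t|\le(1-\eta)K/A. \tag{17}
$$

Indeed, scaling by $A$ gives (13) with $\epsilon=A^{-2}$. At $\epsilon=0$ the atoms are independent quartic oscillators of amplitude at most 1, uniformly bounded on the disc of radius $(1-\eta)K$. Gronwall's inequality in the supremum norm extends this to small $\epsilon$.

*Moments.* From now on $W$ is large, $a$ is given by (4), and

$$
n=\lfloor\beta a^4/2\rfloor,\qquad E_a=a^4/4,\qquad\tau_a=\tau(E_a),\qquad S=n!\,\tau_a^{-n}.
$$

By (12), $W\tau_a-n=O(a^2)$. Stirling's formula and (12) give

$$
\ln S=n\ln W-W\tau_a+O(\ln a),\qquad \beta E_a+2W\tau_a=\Phi(W)+O(1). \tag{18}
$$

We now show that

$$
M_{2n-2}=\langle|x_0^{(n)}|^2\rangle\le S^2\exp(-\beta E_a+Ca^{4/3}). \tag{19}
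$$

The derivative $x_0^{(n)}$ is a polynomial in the data of the atoms with $|\ell|\le n/2$. *It is therefore unchanged if we delete all atoms with $|\ell|>n$.* Among the remaining atoms, let $i$ have the largest amplitude and $j$ the second largest. The sum over $i$ and $j$ costs only a power of $a$. Fix a small $c_1$ and split the average into two parts.

(i) Suppose $\alpha_i\notin[a/2,2a]$ or $\alpha_j>c_1a$. Apply Cauchy's inequality to (17), with $A=\max(\alpha_i,A_\eta)$, and integrate against (7).

The function $2n\ln\alpha-\beta\alpha^4/4$ peaks at $a+O(a^{-3})$. Outside $[a/2,2a]$ it is lower by at least $c\max(a,\alpha)^4$. If instead $\alpha_j>c_1a$, then (7) supplies a factor $e^{-ca^4}$. This part is therefore at most

$$
S^2e^{-\beta E_a}\exp[-ca^4+C\eta a^4+O(a^2)],
$$

which is negligible for a small fixed $\eta$.

(ii) Otherwise apply (15), with atom $i$ in the role of atom 0 and with the Duffing orbit through $(x_i,v_i)$. Here $B_1\le C\alpha_j/a\le c_0$, and we may take $\delta=C(\alpha_j+1)/a^3$. Cauchy's inequality gives

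$$
|x_0^{(n)}|\le a^C\,n!\,\tau(e_i)^{-n}e^{Ca(\alpha_j+1)}.
$$

Square this and multiply by (7). The terms containing $\alpha_j$ satisfy $Ca\alpha_j-c\alpha_j^4\le Ca^{4/3}$. With $e_i=A^4/4$, the exponent that depends on $e_i$ is

$$
-2n\ln\tau(e_i)-\beta e_i=2n\ln\frac AK-\frac{\beta A^4}{4}-\frac{\pi mn}{2K^2A^2}+O(1).
$$

The first two terms together peak at $a+O(a^{-3})$ and have second derivative at most $-ca^2$. The third has slope $O(a)$. So the maximum exceeds the value at $A=a$ by only $O(1)$. The domain of integration has volume at most $a^C$, and (19) follows.

Since $\mu([W,\infty))\le W^{2-2n}M_{2n-2}$, Eqs. (18) and (19) prove (5).

## IV. Breather solution.

Moments alone do not show how the weight is distributed among narrow windows. To prove (6) we find a periodic orbit with a strong harmonic at $W$, and follow nearby trajectories long enough to resolve that harmonic.

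*Construction.* We use the continuation method of MacKay and Aubry [15]. Consider sequences of even $C^2$ functions with $u_\ell(s+\pi)=-u_\ell(s)$, normed by the supremum over $\ell$. At $\epsilon=0$, Eq. (13) has the solution $u_0=U_0$ with all other $u_\ell=0$.

The linearization is diagonal in $\ell$. For $\ell\ne0$ it is $d^2/ds^2$, which is invertible on odd harmonics. For $\ell=0$ it is $d^2/ds^2+3U_0^2$. Its even null solutions are multiples of $U_0+sU_0'$, which is not periodic, so it is invertible by the Fredholm alternative.

The implicit function theorem gives a solution $\bar u$, holomorphic in $|\epsilon|<c$ and real for real $\epsilon$, with bounds independent of $N$. In $C^2$,

$$
\bar u_\ell=O(\epsilon)\quad(\ell\ne0),\qquad\bar u_0-U_\epsilon=O(\epsilon^2). \tag{20}
$$

The second estimate holds because $\bar u_0$ solves the Duffing equation with an error $O(\epsilon^2)$, and the linearization is invertible.

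*A strong harmonic.* Let $J$ be the odd integer nearest to $W/\Omega(E_a)$, so $J$ is of order $a^4$. For $|\epsilon|\le Ca^{-2}$, Eq. (15) applies at every real $s_0$, with $\delta$ a constant times $a^{-4}$. Thus $|\bar u_0|\le Ca^4$ in the strip $|{\rm Im}\,s|\le\rho-\delta$.

Let $\hat u_J(\epsilon)$ be the $J$th Fourier coefficient of $\bar u_0$, and put $\varphi(\epsilon)=\hat u_J(\epsilon)e^{Jh(\epsilon)}$. Shifting the contour, and using $J\delta=O(1)$, gives $|\varphi|\le Ca^4$. By (14), $\varphi(0)\ge1$.

We use Cartan's theorem [16]. Let $\varphi$ be holomorphic in $|\epsilon|\le2eR$ with $\varphi(0)=1$, and let $0<\eta\le3e/2$. Then in $|\epsilon|\le R$, outside discs whose radii sum to at most $4\eta R$,

$$
\ln|\varphi|\ge-\Big(2+\ln\frac{3e}{2\eta}\Big)\ln\max|\varphi| .
$$

The frequencies $\Omega\in[W/J,(W+1)/J]$ correspond to an interval of $\epsilon$ inside $[0,R]$, of length at least $cR/W$, where $R=Ca^{-2}$. Apply the theorem to $\varphi/\varphi(0)$, with $\eta$ a small multiple of $1/W$. It yields one such $\Omega$ with $|\varphi|\ge e^{-C\ln^2a}$. We fix this $\Omega$, and write $\bar x_\ell(t)=\Omega\bar u_\ell(\Omega t)$.

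Since $\Omega/\Omega(E_a)=1+O(a^{-4})$, the Duffing orbit $X$ of frequency $\Omega$ has energy $E_a+O(1)$ and pole distance $\tau_a[1+O(a^{-4})]$. In particular $Jh=W\tau_a+O(1)$. By (18) and Cauchy's inequality,

$$
\Omega(J\Omega)^n|\hat u_J|\ge Se^{-C\ln^2a},\qquad \sup_t|\bar x_0^{(n)}(t)|\le a^CS. \tag{21}
$$

The left side of the first inequality is the modulus of the $J$th harmonic of $\bar x_0^{(n)}$.

*Nearby trajectories.* Put $t_*=a^{3/5}$ and $d=\lceil\Lambda t_*\rceil$, with a constant $\Lambda$ chosen below. Let $\mathcal A$ be the event of Sec. II, centered on the breather at $t=0$, with $R_{|\ell|}=a^{1/2}(1+|\ell|/n)$.

By (20), $\bar x_0-X=O(a^{-3})$ and $\bar v_0-\dot X=O(a^{-2})$. At the other sites $\bar x_\ell=O(a^{-1})$ and $\bar v_\ell=O(1)$. Thus $\mathcal H_d\le E_a+Cd$ on $\mathcal A$, and (8) gives

$$
{\rm Prob}(\mathcal A)\ge\exp(-\beta E_a-Ca^{6/5}). \tag{22}
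$$

Take initial data in $\mathcal A$. Put $y=x-\bar x$, $Y^2=\sum_{\ell\ne0}e^{-|\ell|}q_\ell$ and $z=|y_0|+|\dot y_0|/\Omega$. Then $Y(0)\le e^{-d/4}$, and (11) gives

$$
|dY^2/dt|\le C(Y^2+z^2).
$$

As long as $z\le1/a$, atom 0 obeys $|\ddot y_0+(3X^2+m)y_0|\le C(Y+z)$. In scaled time, the homogeneous equation has the periodic solution $U_\epsilon'$. Its monodromy matrix has determinant 1, so it is unipotent, and it is uniformly bounded. The propagator is therefore at most $C(1+|s-s'|)$. For $t\ge0$, variation of constants gives

$$
z(t)\le Ca(1+t)e^{-d}+C\int_0^t(1+t-t')\,(Y+z)(t')\,dt' .
$$

The coefficient of the integral is independent of $a$, although the oscillation is fast.

Estimate the suprema of $e^{-\lambda t}Y$ and $e^{-\lambda t}z$ from these two inequalities. For a large constant $\lambda$ the feedback terms are absorbed, leaving $Y+z\le Ce^{\lambda|t|-d/4}$. Negative times are treated in the same way. With $\Lambda=4(\lambda+2)$ we get

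$$
Y+z\le Ce^{-2t_*}\qquad(|t|\le t_*), \tag{23}
$$

which also preserves the assumption $z\le1/a$.

During this time (10) gives $Q_n\le Ca$. Then (9) gives $\alpha_\ell\le Ca^{4/5}$ for $0<|\ell|\le n$.

At any $|t|\le t_*$, delete the atoms with $|\ell|>n$ from both the trajectory and the breather. By (20) and (23), both sets of data have $B_1\le Ca^{-1/5}$ and $f\le Ca^{-4}$. Their difference in the norm of (16) is at most $Ce^{-2t_*}$, since $e^{1/2}<2$. Apply (15) and (16) with $\delta=Ca^{-4}$, and then Cauchy's inequality. This gives

$$
|x_0^{(n)}(t)-\bar x_0^{(n)}(t)|\le Se^{-t_*}\qquad\text{on }\mathcal A,\quad|t|\le t_*. \tag{24}
$$

*Frequency filter.* Put $w=a^{1/10}$ and

$$
g(t)=\frac{w}{\sqrt{2\pi}}e^{-w^2t^2/2-iWt},\qquad \hat g(\omega)=e^{-(\omega-W)^2/(2w^2)} .
$$

Then $\int|g|=1$ and $\int_{|t|>t_*}|g|\le\exp(-a^{7/5}/2)$. Let $F=\int g\,x_0^{(n)}dt$, and let $F_*$ be the same integral restricted to $|t|\le t_*$.

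For the breather, $\hat g$ multiplies the $J$th harmonic by at least $1/2$. Its values at all the other harmonics sum to at most $\exp(-ca^{9/5})$. By (21) and (24), $|F_*|\ge Se^{-C\ln^2a}$ on $\mathcal A$. With (22),

$$
\langle|F_*|^2\rangle\ge S^2\exp(-\beta E_a-Ca^{6/5}).
$$

Minkowski's inequality and stationarity give $\langle|F-F_*|^2\rangle\le e^{-a^{7/5}}M_{2n-2}$. By (19) this is negligible, because $7/5>4/3$. So $\langle|F|^2\rangle$ obeys the same lower bound.

Now use (3). The frequencies outside $I_W$ contribute at most

$$
e^{-W^{1/3}/w^2}M_{2n-2}\le e^{-ca^{22/15}}M_{2n-2},
$$

which is again negligible. On $I_W$ we have $\omega^{2n-2}\le CW^{2n}$. Therefore

$$
\mu(I_W)\ge W^{-2n}S^2\exp(-\beta E_a-Ca^{6/5})\ge\exp[-\Phi(W)-Ca^{6/5}],
$$

by (18). This proves (6).

## V. Results and Discussion.

*The tail.* The function $\Phi$ changes by $o(1)$ over distances of order $W^{1/6}$. Hence (5) and (6) show that both $\mu(I_W)$ and $\mu([W,\infty))$ equal $\exp[-\Phi(W)+O(W^{4/15})]$. The leading term is

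$$
\Phi(W)\sim\Theta W^{4/5},\qquad\Theta=\tfrac54(2K)^{4/5}T^{-1/5}.
$$

It depends neither on the coupling nor on the barrier. These enter the next term through $2\xi-1$, which vanishes at the value $\xi=1/2$ used in Ref. [3].

*Moments.* Choose $W$ so that $\beta a^4/2=n$. The bound (19) is matched from below by $M_{2n-2}\ge(W-W^{1/6})^{2n-2}\mu(I_W)$. This gives

$$
\ln M_{2n}=2\ln n!+\frac n2\ln\frac{2nT}{eK^4}-\frac{\pi(2\xi-1)}{4K^2}\sqrt{\frac{2n}{T}}+O(n^{1/3}). \tag{25}
$$

Thus $\chi(t)$ is smooth, but its Taylor series at $t=0$ has zero radius of convergence at every temperature.

*Lanczos coefficients.* These are defined by $Tb_1^2\cdots b_n^2=\min\int P^2d\mu$, the minimum being over monic real polynomials of degree $n$. We show that

$$
(b_1b_2\cdots b_n)^{1/n}\sim\frac{T^{1/4}}{4K}\Big(\frac{8n}{5e\sigma}\Big)^{5/4},\qquad\sigma=\frac{2^{6/5}\,\Gamma(4/5)}{\Gamma(2/5)^2}. \tag{26}
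$$

Put $\psi(\omega)=e^{-\Theta|\omega|^{4/5}}$ and $L_n=[2n/(\Theta\sigma)]^{5/4}$. Mhaskar and Saff [17] proved that, for $P$ of degree at most $n$, $P^2\psi$ attains its maximum in $[-L_n,L_n]$. They also proved that

$$
\Big(\min_{P\ {\rm monic}}\ \sup_\omega P^2\psi\Big)^{1/(2n)}\sim\tfrac12e^{-5/4}L_n ,
$$

which is the right side of (26).

By (5), $\int\psi^{\eta-1}d\mu<\infty$ for each small $\eta>0$. So $\int P^2d\mu\le C_\eta\sup P^2\psi^{1-\eta}$. Rescaling $\Theta$ and letting $\eta\to0$ gives the upper bound in (26).

For the lower bound, let $\omega_0\in[-L_n,L_n]$ maximize $P^2\psi$, and consider the interval $|\omega-\omega_0|\le\eta L_n$. The Remez inequality [18] says that if $|P|\le1$ on all but a fraction $p\le1/2$ of an interval, then $|P|\le e^{Cn\sqrt p}$ on the whole interval. Hence $|P|\ge e^{-\eta n}|P(\omega_0)|$ on a fraction $c_\eta>0$ of our interval.

That set has at most $n+1$ components, so one of them has length at least $c_\eta' n^{1/4}$. Since $L_n^{1/6}=O(n^{5/24})$, this component contains a window $\pm I_W$ with $W\ge W_0$. Now (6) gives

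$$
\int P^2d\mu\ge P(\omega_0)^2\psi(\omega_0)\,e^{-C\eta^{4/5}n-o(n)} .
$$

Letting $\eta\to0$ proves (26). The growth is faster than the linear law proposed for bounded degrees of freedom [11]. The unbounded amplitude of an atom makes this possible.

*The continued fraction.* We next show that another positive measure has the same moments as $\mu$. By a classical criterion [19], it suffices to prove $|P(i)|\le C\|P\|_{L^2(\mu)}$ for all polynomials $P$. We use the standard interpolation argument (see Ref. [20]).

Fix $\nu$ with $4/5<\nu<5/6$, and put $W_j=j^{1/\nu}$. For $j\ge j_0$, every $\omega\in I_{W_j}$ satisfies $|\omega^\nu-j|\le1/4$. Given $P$, Eq. (6) and the evenness of $\mu$ provide points $\omega_j\in I_{W_j}$ with

$$
|P(\pm\omega_j)|\le\|P\|\exp\big(Cj^{4/(5\nu)}\big).
$$

Let $G(z)=\prod_{j\ge j_0}(1-z^2/\omega_j^2)$. The function $\ln|1-u^{-2/\nu}|$ is monotone on each side of $u=1$. Comparing sums with integrals gives, uniformly in the choice of the points,

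$$
\ln|G'(\omega_j)|=j\int_0^\infty\ln|1-u^{-2/\nu}|\,du+O(\ln j)=\pi j\cot\frac{\pi\nu}2+O(\ln j).
$$

The cotangent is positive. The same comparison gives $|G(z)|\ge|G(|z|)|\ge e^{cj}$ on the circles $|z|^\nu=j+1/2$, for large $j$. By the residue theorem,

$$
P(i)=G(i)\sum_{j,\pm}\frac{P(\pm\omega_j)}{G'(\pm\omega_j)(i\mp\omega_j)} .
$$

Since $4/(5\nu)<1$ and $G(i)\le C$, the right side is bounded by $C\|P\|$. The moment problem is therefore indeterminate.

Mori's expansion [21] of the Laplace transform of $\chi$ is

$$
\cfrac{T}{z+\cfrac{b_1^2}{z+\cfrac{b_2^2}{z+\cdots}}}\,. \tag{27}
$$

Up to a factor $z$, it is the Stieltjes fraction of the distribution of $\omega^2$. For an even measure, indeterminacy is equivalent to indeterminacy of that Stieltjes problem. In that case the even and odd convergents tend to different limits [19]. Thus (27) diverges for every $z>0$. A terminating function supplies information that the moments do not contain, even when all of them are known.

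*Absence of gaps.* The MFA spectrum vanishes below a positive frequency. Ref. [3] attributed the simulated weight in that region to atoms that linger on the barrier. This mechanism yields a proof that **every open interval $I$ has $\mu(I)\ge c(I,\xi,T)>0$, uniformly in $N$.**

The chain has the exact solution $\bar x_\ell=(-1)^\ell\sqrt2\,{\rm sech}\,t$. The Fourier transform of $\bar v_0$ is proportional to $i\omega\,{\rm sech}(\pi\omega/2)$. Choose a smooth nonzero $\hat g\ge0$ with compact support in $I$, on one side of the origin. Then $|\int g\bar v_0\,dt|=4\kappa>0$.

Let $\mathcal A$ be the event of Sec. II centered on this solution, with $R_{|\ell|}=R(1+|\ell|)$ and $R$ a large constant. By (10), $|v_0(t)|\le C(1+t^2)$ on $\mathcal A$, independently of $d$. Since $g$ decays rapidly, there is a $t_1$ such that the times $|t|>t_1$ contribute at most $\kappa$ to each of $\int gv_0$ and $\int g\bar v_0$.

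By (11), $\sum_\ell e^{-|\ell|}q_\ell(t)\le Ce^{C|t|-d/2}$. For a large fixed $d$, the two integrals over $|t|\le t_1$ therefore differ by at most $\kappa$. Hence $|\int gv_0|\ge\kappa$ on $\mathcal A$. By (8), ${\rm Prob}(\mathcal A)$ is bounded below independently of $N$. Equation (3) with $n=1$ then bounds $\mu({\rm supp}\,\hat g)$ from below, as claimed. The low-frequency weight seen in Ref. [3] may become small, but it does not vanish at any $T>0$.

Our results concern weights of intervals and geometric means. They do not establish that $\mu$ has a density, or give the asymptotics of the individual $b_n$. We have not estimated $W_0$, and so make no quantitative comparison with the simulated spectra.
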